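# Scaled subordinators and Poisson-Kingman measures: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** James, Orbanz and Teh showed that a randomly scaled subordinator, conditioned on a total mass of at most one and then normalized, is a Poisson-Kingman measure. We deduce their theorem from the independence of a Poisson process on two disjoint intervals. Given its scale, a scaled subordinator is an ordinary subordinator conditioned to have no large jump, and a small total mass makes that condition redundant. Neither partition probabilities nor joint densities of ranked jumps are needed. The same argument gives the converse and identifies the conditional law when the total mass exceeds one.

## 1. Overview and main results

Scaled subordinators were introduced by James, Orbanz and Teh [6] to generalize the Indian buffet process, and have since been used as priors for feature sampling [3]. The central structural result of [6] connects them to the Poisson-Kingman measures of Kingman [7] and Pitman [10]. It extends a theorem of Arratia, Barbour and Tavaré [2], who obtain the Poisson-Dirichlet distribution by conditioning a scale-invariant Poisson process on its sum. Our purpose is to give an elementary proof of the general result.

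This section fixes notation and summarizes the argument. Section 2 contains the precise statement, and Section 3 examines the scope of the converse. Proofs are deferred to the appendix, where Section A.1 contains the entire proof of the theorem.

### 1.1. Background

The random measures in question have i.i.d. atom locations, independent of their weights. No operation below affects the locations, so we identify a measure with its ranked weight sequence $x=(x_1\ge x_2\ge\dots)$. We write $T_x:=\sum_k x_k$ for its total mass and $\overline x:=x/T_x$ for its normalization.

Let $\lambda$ be a Lévy density on $(0,\infty)$, with $\int\lambda(s)\,ds=\infty$ and $\int\min(1,s)\lambda(s)\,ds<\infty$, and put $\Lambda(a):=\int_a^\infty\lambda(s)\,ds$. Let $\Delta=(\Delta_1>\Delta_2>\dots)$ be the ranked points of a Poisson process with intensity $\lambda$. The **Poisson-Kingman** laws are

$$
\mathrm{PK}(\lambda|z):=\mathcal L(\overline\Delta\mid T_\Delta=z)
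\qquad\text{and}\qquad
\mathrm{PK}(\lambda,\gamma):=\int \mathrm{PK}(\lambda|z)\,\gamma(dz),
$$

where $\gamma$ is a probability measure on $(0,\infty)$.

For $a>0$, let $J^a$ be the ranked points of a Poisson process with intensity

$$
\lambda_a(s):=a\lambda(as)\,\mathbb I\{s\le1\}.
$$

Draw a scale $D$ from a probability measure $P^\circ$ on $(0,\infty)$ and, given $D=a$, let $J$ be distributed as $J^a$. Then $J$ is a scaled subordinator, or **generalized Dickman measure**, with law $\mathrm{GD}(\lambda,P^\circ)$. The basic example is $D=\Delta_1$ and $J=(\Delta_2,\Delta_3,\dots)/\Delta_1$.

The construction in [6, §4.2] also replaces the scale and the total mass by **surrogate** variables $\Delta^\circ$ and $T^\circ$. For a function $\omega\ge0$ with $\mathbb E[\omega(D,T_J)]=1$, define

$$
\mathbb P(\Delta^\circ\in da,\ \eta\in dx):=\omega(a,T_x)\,P^\circ(da)\,\mathbb P(J^a\in dx),
\qquad T^\circ:=T_\eta. \tag{1.1}
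$$

This reweights the joint law of scale and total mass, and preserves the conditional law of the weights given both. The choice $\omega=1$ is the setting of [6, Theorem 1.2], and $P^\circ=\mathcal L(\Delta_1)$ is that of [6, Theorem 4.1]. We treat both at once.

### 1.2. Main results

**Theorem 1.1** (James, Orbanz and Teh). *For all $\lambda$, $P^\circ$ and $\omega$, the law of $\overline\eta$ given $T^\circ=t$ is Poisson-Kingman if $t\in(0,1]$. Each Poisson-Kingman law arises from some such choice.*

Theorem 2.1 specifies the laws involved. The proof in [6], the only one we know of in this generality, has two ingredients. The first is the joint density of the total mass and the largest normalized jump, taken from Pitman and Yor [11]. The second is Pitman's integral formula for the partition probabilities of $\mathrm{PK}(\lambda|z)$, which is used to match two exchangeable partitions. We replace both by the observations

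$$
\mathcal L(aJ^a)=\mathcal L(\Delta\mid\Delta_1\le a)
\qquad\text{and}\qquad
\{T_\Delta\le a\}\subset\{\Delta_1\le a\}.
$$

These are elementary, and we do not claim either as new. Splitting a Poisson process at a level underlies Perman's formulas for ranked jumps [9]. Covo [4] expresses the law of the total mass of a truncated subordinator through that of the original one, and our formula (2.2) is the simplest case of that relation. In the scale-invariant case, Arratia [1] describes truncation and exponential tilting as two routes to the same conditional law, and points out the analogy with cycle counts of random permutations. Our contribution is to apply the two observations to the whole weight sequence, which turns out to prove the general theorem.

One point about the converse needs care. It is derived in [6, Corollary 4.3] by choosing $\omega$, and we prove it in that sense. The summary statement [6, Theorem 1.2] could be read as saying that $\omega=1$ suffices. Proposition 3.1 shows that this reading is false.

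## 2. Conditioning on the total mass

### 2.1. Conditional distributions

In general, conditional laws are determined only up to null sets. An identity between them then means that any version of the right-hand side is a version of the left-hand side, and $\mathrm{PK}(\lambda,\gamma)$ is well defined only if $\gamma\ll\mathcal L(T_\Delta)$.

To speak of individual values such as $t=1$, we use the convention of Pitman [10, §3, Definition 3]. Call $\lambda$ **regular** if $T_\Delta$ has a density $f$ that is continuous and strictly positive on $(0,\infty)$. The **canonical version** of $\mathrm{PK}(\lambda|z)$ is then defined for every $z>0$ as follows. Break off a fraction of the mass $z$, with density

$$
\tilde f(u|z):=uz\,\lambda(uz)\,\frac{f((1-u)z)}{f(z)},\qquad 0<u<1. \tag{2.1}
$$

Repeat indefinitely, with the remaining mass in place of $z$, then rank and normalize the pieces. This rule involves $\lambda$ and $f$ only on $(0,z]$.

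The same rule, applied to $J^a$, defines the canonical law of $\overline\eta$ given $(\Delta^\circ,T^\circ)=(a,t)$. Its mixture over $\mathcal L(\Delta^\circ\mid T^\circ=t)$ is the law given $T^\circ=t$.

### 2.2. The correspondence

**Theorem 2.1.** *Let $\lambda$, $P^\circ$ and $\omega$ be arbitrary. For $t\in(0,1]$,*

1. $\mathcal L(\overline\eta\mid\Delta^\circ=a,\ T^\circ=t)=\mathrm{PK}(\lambda|at)$,
2. $\mathcal L(\overline\eta\mid T^\circ=t)=\mathrm{PK}(\lambda,P^\circ_t)$, *where* $P_t^\circ:=\mathcal L(\Delta^\circ t\mid T^\circ=t)$.

*If $\lambda$ is regular, the canonical versions satisfy these identities for every $a>0$ and every $t\in(0,1]$. Conversely:*

3. *If $\gamma\ll\mathcal L(T_\Delta)$, there are $P^\circ$ and $\omega$ such that $P^\circ_t=\gamma$ for all $t\in(0,1]$.*
4. *If $\lambda$ is regular, then for arbitrary $\gamma$ and any given $t_0\in(0,1]$, there are $P^\circ$ and $\omega$ such that $P^\circ_{t_0}=\gamma$.*

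Parts 3 and 4 together cover all Poisson-Kingman laws.

**Remark 2.2.** The threshold $t=1$ has a simple explanation. Formula (A.2) below shows that, without any restriction on $t$, the law in part 1 is $\mathrm{PK}(\lambda|at)$ conditioned on its largest weight being at most $1/t$. For $t\le1$, every sequence with sum one meets this condition.

For regular $\lambda$, the proof also shows that $T_{J^a}$ has density

$$
f_a(t)=a\,e^{\Lambda(a)}f(at)\qquad\text{on }(0,1]. \tag{2.2}
$$

Bayes' formula then makes the mixing measure explicit:

$$
\mathbb P(\Delta^\circ\in da\mid T^\circ=t)\ \propto\ \omega(a,t)f_a(t)\,P^\circ(da), \tag{2.3}
$$

whenever the right-hand side has finite, positive mass.

### 2.3. Examples

*Scaling by the largest jump.* Let $\lambda$ be regular, $\omega=1$ and $D=\Delta_1$, so that $P^\circ(da)=\lambda(a)e^{-\Lambda(a)}da$. The exponentials in (2.3) cancel, and

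$$
P_t^\circ(dz)\propto z\,\lambda(z/t)f(z)\,dz .
$$

This is [6, Corollary 4.2]. For an $\alpha$-stable subordinator it reduces to $z^{-\alpha}f(z)\,dz$, the mixing measure of the Poisson-Dirichlet law $\mathrm{PD}(\alpha,\alpha)$; see [10].

*The scale-invariant process.* As in [2], we compare with the gamma density $\lambda(s)=\theta s^{-1}e^{-s}$. Here $\tilde f(u|z)=\theta(1-u)^{\theta-1}$, so $\mathrm{PK}(\lambda|z)=\mathrm{PD}(0,\theta)$ for all $z$. Take $P^\circ=\delta_1$ and $\omega(1,t)\propto e^t$. This exponential tilt multiplies the intensity of $J^1$ by $e^s$, so $\eta$ is Poisson with intensity $\theta/s$ on $(0,1]$. Given total mass $t\le1$, its normalization therefore has law $\mathrm{PD}(0,\theta)$, which is the theorem of Arratia, Barbour and Tavaré.

## 3. Mixing over the scale alone

If $\omega=1$, prescribing $P_t^\circ$ amounts to solving (2.3) for $P^\circ$, and the solution may have infinite mass. Changing the Lévy density does not always remove this obstacle. The following result is not used in the proof of Theorem 2.1.

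**Proposition 3.1.** *Let $\omega=1$. Consider regular Lévy densities, with canonical versions and with $P_t^\circ$ given by (2.3).*

1. *Given $\lambda$, $\gamma$ and $t\in(0,1]$, a probability measure $P^\circ$ with $P_t^\circ=\gamma$ exists if and only if*
$$
\int\frac{e^{-\Lambda(z/t)}}{zf(z)}\,\gamma(dz)<\infty. \tag{3.1}
$$
2. *Let $\lambda_*(s)=\frac12s^{-3/2}$, and let $\gamma_*$ have density $1/(z\log^2z)$ on $(e,\infty)$. No choice of $\lambda$, $P^\circ$ and $t\in(0,1]$ gives $\mathcal L(\overline\eta\mid T^\circ=t)=\mathrm{PK}(\lambda_*,\gamma_*)$.*

## Appendix: Proofs

### A.1. Proof of Theorem 2.1

*Parts 1 and 2.* The points of $\Delta$ in $(0,a]$ are Poisson with intensity $\lambda(s)\mathbb I\{s\le a\}$, and so are distributed as $aJ^a$. They are independent of the event $\{\Delta_1\le a\}$ that $(a,\infty)$ contains no point. This event has probability $e^{-\Lambda(a)}$, and on it these points make up all of $\Delta$. Hence

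$$
\mathbb P(aJ^a\in dx)=e^{\Lambda(a)}\,\mathbb I\{x_1\le a\}\,\mathbb P(\Delta\in dx). \tag{A.1}
$$

Put $Z:=\Delta^\circ T^\circ$. Substitute (A.1) into (1.1), and write $x=zq$ with $z=T_x$ and $q=\overline x$. By the definition of $\mathrm{PK}(\lambda|z)$,

$$
\mathbb P(\Delta^\circ\in da,\ Z\in dz,\ \overline\eta\in dq)
= m(da,dz)\ \mathbb I\{zq_1\le a\}\ \mathrm{PK}(\lambda|z)(dq), \tag{A.2}
$$

where

$$
m(da,dz):=\omega(a,z/a)\,e^{\Lambda(a)}\,P^\circ(da)\,\mathbb P(T_\Delta\in dz).
$$

The event $\{T^\circ\le1\}$ corresponds to the region $z\le a$. There the indicator equals one, because $q_1\le1$. On that region, $m$ is therefore the law of $(\Delta^\circ,Z)$, and $\mathrm{PK}(\lambda|z)$ is the conditional law of $\overline\eta$. This is part 1, since $z=at$. Averaging over $\Delta^\circ$ given $T^\circ=t$ yields part 2.

*Canonical versions.* Let $\lambda$ be regular. By (A.1), $aT_{J^a}$ has density $e^{\Lambda(a)}f$ on $(0,a]$, which gives (2.2). For every $a>0$ and $t\in(0,1]$, the breaking rule for $J^a$ thus has density

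$$
ut\,\lambda_a(ut)\,\frac{f_a((1-u)t)}{f_a(t)}
=uat\,\lambda(uat)\,\frac{f((1-u)at)}{f(at)}
=\tilde f(u|at).
$$

The remaining mass only decreases, so this identity applies at every step. The rule for $J^a$ started at $t$ and the rule for $\Delta$ started at $at$ hence produce identically distributed sequences of fractions. Part 1 holds without exceptional values, and so does its mixture, part 2.

*Part 3.* Let $h:=d\gamma/d\mathcal L(T_\Delta)$. Choose $P^\circ$ with any strictly positive density $\pi$, and set

$$
\omega(a,t):=\frac{t\,h(at)}{a\,e^{\Lambda(a)}\pi(a)}\,\mathbb I\{t\le1\}. \tag{A.3}
$$

The computation leading to (A.2) is valid for any $\omega\ge0$, and here gives

$$
m(da,dz)=\mathbb I\{z\le a\}\,za^{-2}\,da\,\gamma(dz).
$$

In terms of $t=z/a$, this is $\mathbb I\{t\le1\}\,dt\,\gamma(dz)$. It has mass one, so $\omega$ is correctly normalized. It is also a product measure, so $Z\sim\gamma$ is independent of $T^\circ$, and $P_t^\circ=\gamma$.

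*Part 4.* Let $P^\circ$ be the image of $\gamma$ under $z\mapsto z/t_0$, and set $\omega(a,t):=\mathbb I\{t\le1\}/f_a(t)$. By (1.1), the pair $(\Delta^\circ,T^\circ)$ has law $P^\circ(da)\,\mathbb I\{t\le1\}\,dt$. Hence $P^\circ_{t_0}=\mathcal L(\Delta^\circ t_0)=\gamma$. ∎

**Remark.** The choice (A.3) is adapted from [6, Corollary 4.3]. If $\lambda>0$, one may take $P^\circ=\mathcal L(\Delta_1)$, and (A.3) becomes the weight $h(at)/(a\lambda(a))$ used there, multiplied by $t\,\mathbb I\{t\le1\}$. The extra factor makes the weight integrable and does not change the conditional laws given $t\le1$.

### A.2. Scaling by the largest jump

For completeness, we verify the standard fact that scaling by $\Delta_1$ is an instance of the definition in Section 1.1 (see [5, 7]). The Mecke equation [8, Chapter 4] states that, for measurable $H\ge0$,

$$
\mathbb E\sum_k H(\Delta_k,\Delta\setminus\{\Delta_k\})=\int\mathbb E[H(a,\Delta)]\,\lambda(a)\,da .
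$$

Take $H(a,x)=F(a,x/a)\,\mathbb I\{x_1\le a\}$ with $F\ge0$. Only $k=1$ contributes on the left, and (A.1) evaluates the right:

$$
\mathbb E\,F\bigl(\Delta_1,(\Delta_2,\Delta_3,\dots)/\Delta_1\bigr)
=\int\mathbb E[F(a,J^a)]\,\lambda(a)e^{-\Lambda(a)}\,da .
$$

This is the law of $(D,J)$ for $P^\circ(da)=\lambda(a)e^{-\Lambda(a)}da$. ∎

### A.3. Proof of Proposition 3.1

*Part 1.* By (2.2) and (2.3),

$$
P_t^\circ(dz)\propto zf(z)\,e^{\Lambda(z/t)}\,\mathbb P(tD\in dz).
$$

So $P_t^\circ=\gamma$ exactly when $\mathcal L(tD)$ is proportional to $e^{-\Lambda(z/t)}\gamma(dz)/(zf(z))$. Such a probability law exists if and only if (3.1) holds.

*Part 2.* Let $N_x(s):=\#\{k:x_k>s\}$. We first show that, for any regular $\lambda$ and every $z>0$,

$$
N_{zq}(s)/\Lambda(s)\to1\quad\text{as }s\downarrow0,
\qquad\text{for }\mathrm{PK}(\lambda|z)\text{-almost all }q. \tag{A.4}
$$

The strong law for Poisson processes gives $N_\Delta(s)/\Lambda(s)\to1$ almost surely. As $f>0$, this proves (A.4) for Lebesgue-almost every $z$. For arbitrary $z$, the mass remaining after the first step of (2.1) has a density, so the limit holds almost surely for the remaining pieces. Adding the first piece does not change it.

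Now suppose $\mathrm{PK}(\lambda,\gamma)=\mathrm{PK}(\lambda_*,\gamma_*)$. Draw $Y\sim\gamma$, and then $Q\sim\mathrm{PK}(\lambda|Y)$. The stable density $\lambda_*$ is regular, with tail $\Lambda_*(s)=s^{-1/2}$. By (A.4) for $\lambda_*$, the limit

$$
W:=\lim_{s\downarrow0}\frac1{s\,N_Q(s)^2}
$$

exists almost surely and has law $\gamma_*$. By (A.4) for $\lambda$, it equals $\lim_{s\downarrow0}1/(s\Lambda(Ys)^2)$. Hence the constant $c:=\lim_{r\downarrow0}r\Lambda(r)^2$ exists in $(0,\infty)$, and $Y=cW$.

It follows that $\gamma$ has density $g(z)=1/(z\log^2(z/c))$ on $(b,\infty)$, where $b:=ec$. By the Cauchy-Schwarz inequality and $\int f=1$,

$$
\int_b^\infty\frac{g(z)}{zf(z)}\,dz
\ \ge\ \Bigl(\int_b^\infty\sqrt{g(z)/z}\ dz\Bigr)^2
=\Bigl(\int_b^\infty\frac{dz}{z\log(z/c)}\Bigr)^2=\infty .
$$

Since $e^{-\Lambda(z/t)}\ge e^{-\Lambda(b)}>0$ for $z\ge b$ and $t\le1$, condition (3.1) fails. By part 1, $\gamma$ is not of the form $P_t^\circ$, and the claim follows from part 2 of Theorem 2.1. ∎

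## References

[1] R. Arratia. On the central role of scale invariant Poisson processes on $(0,\infty)$. In *Microsurveys in Discrete Probability*, AMS, 1998. arXiv:1611.05572.

[2] R. Arratia, A. D. Barbour and S. Tavaré. The Poisson-Dirichlet distribution and the scale-invariant Poisson process. *Combin. Probab. Comput.* 8, 1999.

[3] F. Camerlenghi, S. Favaro, L. Masoero and T. Broderick. Scaled process priors for Bayesian nonparametric estimation of the unseen genetic variation. arXiv:2106.15480.

[4] S. Covo. One-dimensional distributions of subordinators with upper truncated Lévy measure, and applications. *Adv. Appl. Probab.* 41, 2009.

[5] T. S. Ferguson and M. J. Klass. A representation of independent increment processes without Gaussian components. *Ann. Math. Statist.* 43, 1972.

[6] L. F. James, P. Orbanz and Y. W. Teh. Scaled subordinators and generalizations of the Indian buffet process. arXiv:1510.07309, 2015.

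[7] J. F. C. Kingman. Random discrete distributions. *J. Roy. Statist. Soc. B* 37, 1975.

[8] G. Last and M. Penrose. *Lectures on the Poisson Process*. Cambridge University Press, 2017.

[9] M. Perman. Order statistics for jumps of normalised subordinators. *Stochastic Process. Appl.* 46, 1993.

[10] J. Pitman. Poisson-Kingman partitions. In *Science and Statistics: A Festschrift for Terry Speed*, IMS, 2003. arXiv:math/0210396.

[11] J. Pitman and M. Yor. The two-parameter Poisson-Dirichlet distribution derived from a stable subordinator. *Ann. Probab.* 25, 855–900, 1997.
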